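\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dd}{\delta}
\newcommand{\p}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\m}{\mathfrak m}
\renewcommand{\O}{\mathcal O}

\begin{document}

\title[Extremal varieties $n$--covered by curves]
{On extremal varieties $n$--covered by curves of degree $\dd$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

When general points of a projective variety can be joined by curves of a given
degree, the dimension of its linear span is bounded, and the varieties attaining
the bound are very special. The classical instances are C.~Segre's
characterization of the Veronese surface by its conics and Bompiani's extension
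of it to all Veronese varieties. For varieties of dimension $r+1$ with a curve of
degree $\dd$ through $n$ general points, the sharp bound
$\overline\pi(r,n,\dd)-1$ was found by Pirio and Tr\'epreau \cite{PT}. The
extremal varieties are denoted by $\overline X(r+1,n,\dd)$.
\smallskip

The main general theorem of Pirio and Russo \cite[Theorem 2.4]{PR} extends the
bound to any Cartier divisor on a proper variety and describes the case of
equality. The variety is then rational, the curve through $n$ general points is
unique, smooth and rational, and the linear system maps the variety birationally
onto a projection of a Veronese variety. We give a short proof of all of this in
Theorem \ref{T:main}. We also give a simpler proof of the principal application
made in \cite{PR}, the classification of the smooth $\overline X(r+1,3,3)$, see
Theorem \ref{T:smooth}.
\smallskip

Both \cite{PT} and \cite{PR} use an osculating projection to reduce to $n=2$, that
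is, to Bompiani's theorem, where the difficulty lies. In \cite{PR} that theorem is
proved by projecting again, resolving indeterminacies, and using rational
connectedness to compare the linear systems attached to different points.
Tr\'epreau \cite{T} proves a stronger local version from the curves through a
single point. The bulk of his proof is an order by order normalization of power
series, which produces coordinates in which these curves are straight lines.

We follow Tr\'epreau in working at one point and looking for such coordinates. Our
observation is that they are obtained in one step, {\it by dividing $r+1$ explicit
sections by their greatest common divisor in the local ring} (Lemma
\ref{L:straight}). This works on the given variety and for all $n$ at once. No
resolution of singularities or deformation theory is needed, and Bompiani's
theorem becomes a corollary.
\smallskip

The classification of the smooth $\overline X(r+1,3,3)$ is derived in \cite{PR}
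from Zak's classification of Severi varieties, by way of the Hilbert scheme of
lines and the blow-up of a Cremona transformation. We use none of these. The
variety determines a cubic form $N$. If $N$ is a cone, we show by a second order
computation that a smooth variety must be a scroll (Proposition \ref{P:cone});
this is the new step. If $N$ is not a cone, two groups of translations show that
the variety is homogeneous, and only Cartan's list of Hermitian symmetric spaces
remains to be consulted.

This homogeneity argument is due to Ding and Luo \cite{DL}, and we use it in
essentially the form given by Ye \cite[Lemma 2.1, Proposition 4.4]{Y}. The plan of
proving homogeneity before classifying was applied to Severi varieties by Chaput
\cite{C}, starting from Zak's results on entry loci. A related characterization of
Hermitian symmetric spaces of Picard number one is due to Liu \cite{L}. We do not
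return to the singular varieties of small dimension classified in \cite{PR}.
\medskip

Section \ref{S:prel} fixes the notation and proves the bound. Section \ref{S:rat}
treats the case of equality and completes the proof of the main theorem. Section
\ref{S:cubics} is devoted to the classification. Statements of \cite{PR} are
numbered as in the arXiv version.

\section{Preliminaries and notation}\label{S:prel}

Varieties and curves are complex, reduced and irreducible. Fix integers $r\geq1$,
$n\geq2$ and $\dd\geq n-1$, and put
$$k=r+1,\qquad \rho=\Big\lfloor\frac{\dd}{n-1}\Big\rfloor\geq 1,\qquad
m=\dd-\rho(n-1)+1\in\{1,\ldots,n-1\}.$$
Let $\mu_i=\rho+1$ for $1\leq i\leq m$ and $\mu_i=\rho$ for $m<i\leq n-1$. Then
$\sum\mu_i=\dd+1$, and we set
$$\overline\pi=\overline\pi(r,n,\dd)=\sum_{i=1}^{n-1}\binom{r+\mu_i}{r+1}
=m\binom{r+\rho+1}{r+1}+(n-1-m)\binom{r+\rho}{r+1}.$$
An $\overline X(r+1,n,\dd)$ is a non-degenerate subvariety of
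$\p^{\overline\pi-1}$, of dimension $k$, containing a curve of degree $\dd$
through $n$ general points.
\smallskip

Let $X$ be a proper variety of dimension $k$ and $D$ a Cartier divisor on $X$. We
write $L=\O_X(D)$, $V=H^0(X,L)$ and $\phi=\phi_{|D|}$. A {\it $\dd$-curve} is a
curve $C\subset X$ with $(D\cdot C)=\dd$. Given distinct smooth points
$x_1,\ldots,x_{n-1}$ of $X$, let $\Sigma$ be the set of {\it all} $\dd$-curves
containing them. We call $(x_1,\ldots,x_{n-1})$ {\it admissible} if the union of
the members of $\Sigma$ contains a dense open subset of $X$. If a $\dd$-curve
passes through $n$ general points, then a general $(n-1)$-tuple is admissible.

For an admissible tuple, consider the jet map
\begin{equation}\label{E:jet}
V\longrightarrow\bigoplus_{i=1}^{n-1}L_{x_i}/\m_{x_i}^{\mu_i}L_{x_i}.
\end{equation}
A section in its kernel has at least $\dd+1$ zeros on the normalization of each
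$C\in\Sigma$. It therefore vanishes on every such curve, and so on $X$. Thus
\eqref{E:jet} is injective, and
\begin{equation}\label{E:bound}
h^0(X,L)\leq\overline\pi,
\end{equation}
with equality exactly when \eqref{E:jet} is bijective. This is the argument of
\cite{PT}, written with sections in place of osculating spaces.

\section{Rationality of the extremal varieties and of their covering curves}
\label{S:rat}

In the next three statements we fix an admissible tuple and assume that
$h^0(X,L)=\overline\pi$.

\begin{lemma}\label{L:curves}
Every $C\in\Sigma$ is smooth and rational, avoids the base locus of $|D|$, and is
embedded by $\phi$ as a rational normal curve of degree $\dd$.
\end{lemma}

\begin{proof}
Let $f:\widetilde C\to C$ be the normalization and choose $p_i$ above $x_i$. Choose
$h_i\in\m_{x_i}$ for which the order $o_i\geq1$ of $f^*h_i$ at $p_i$ is minimal.
Trivialize $L$ near each $x_i$. The map
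$V\to\bigoplus_i\O_{\widetilde C,p_i}/\m_{p_i}^{o_i\mu_i}$ factors through the
bijection \eqref{E:jet}. Its image therefore contains, in the $i$-th summand, the
independent classes of $1,f^*h_i,\ldots,f^*h_i^{\mu_i-1}$. Hence
$\dim f^*V\geq\sum\mu_i=\dd+1$.

Since $f^*L$ has degree $\dd\geq1$, this forces $\widetilde C\simeq\p^1$ and
$f^*V=H^0(\O_{\p^1}(\dd))$. So $|D|$ has no base point on $C$, and $\phi\circ f$ is
the Veronese embedding of $\p^1$. In particular $f$ is an isomorphism.
\end{proof}

Put $x=x_1$ and let $U\subset V$ consist of the sections vanishing to order at
least $\mu_i$ at $x_i$ for all $i\geq2$. We trivialize $L$ near $x$ and regard
sections as elements of the factorial ring $\O_{X,x}$. Counting zeros on
$C\in\Sigma$ gives:
\begin{equation}\label{E:zeros}
\text{if $s\in U$ and $s|_C$ has order $>\rho$ at $x$, then $s|_C=0$.}
\end{equation}
By {\it coordinates} at $x$ we mean generators $u=(u_1,\ldots,u_k)$ of $\m_x$.
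Since \eqref{E:jet} is bijective, for each $\alpha\in\mathbb N^k$ with
$|\alpha|\leq\rho$ there is a unique section
$$s_\alpha\in U\qquad\text{with}\qquad
s_\alpha\equiv u^\alpha \pmod{\m_x^{\rho+1}}.$$
Let $e_1,\ldots,e_k$ be the standard basis of $\mathbb N^k$. Let
$v=(v_1,\ldots,v_k)\neq0$ denote a tangent vector at $x$ to the curve $C\in\Sigma$
under consideration, and let $\Sigma^\circ$ be the set of curves with $v_1\neq0$.
By \eqref{E:zeros} the other curves lie in the divisor of $s_{\rho e_1}$, so
$\Sigma^\circ$ still covers a dense open subset of $X$. Consequently an identity in
$\O_{X,x}$ can be checked on the members of $\Sigma^\circ$.

\begin{lemma}\label{L:straight}
There are coordinates $\zeta$ at $x$, with $d\zeta_j$ proportional to $du_j$ at
$x$, such that the ratios $\zeta_j/\zeta_1$ are constant on each
$C\in\Sigma^\circ$. Moreover, two distinct members of $\Sigma$ meet only at
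$x_1,\ldots,x_{n-1}$.
\end{lemma}

\begin{proof}
Put $a_j=s_{\rho e_j}$ and $b_j=s_{(\rho-1)e_1+e_j}$, so that $b_1=a_1$. On
$C\in\Sigma^\circ$ the section $a_1$ has order exactly $\rho$ at $x$, and
\eqref{E:zeros} gives
\begin{equation}\label{E:ratios}
b_j|_C=(v_j/v_1)\,a_1|_C,\qquad a_j|_C=(v_j/v_1)^\rho\,a_1|_C .
\end{equation}
Let $\zeta_j$ be the quotient of $b_j$ by $\gcd(b_1,\ldots,b_k)$ in $\O_{X,x}$.
Then $\zeta_j/\zeta_1=v_j/v_1$ on each $C\in\Sigma^\circ$, and hence
$$(a_1:\cdots:a_k)=(\zeta_1^\rho:\cdots:\zeta_k^\rho)\qquad\text{on }X.$$
The $\zeta_j^\rho$ have no common factor. Neither have the $a_j$, because their
initial forms are $u_1^\rho,\ldots,u_k^\rho$ and $k\geq2$. Thus
$a_j=\varepsilon\zeta_j^\rho$ for a unit $\varepsilon$. The initial form of
$\zeta_j$ is therefore a non-zero scalar multiple of $u_j$, which proves the first
assertion.

Suppose that $C,C'\in\Sigma$ share a point $y$ other than the $x_i$. We may choose
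$u$ so that both curves belong to $\Sigma^\circ$. All the $\dd$ zeros of $a_1|_C$
lie at the $x_i$, so $a_1(y)\neq0$. Evaluating \eqref{E:ratios} at $y$ shows that
the constants $v_j/v_1$ are the same for $C$ and $C'$. Near $x$ the two curves are
then the same line in the coordinates $\zeta$, and $C=C'$.
\end{proof}

The normal form \eqref{E:normal} in the next proof appears in
\cite[Section 2.4]{T}. Deducing birationality from a local isomorphism at a common
point of the curves is the idea of \cite[Lemma 2.1]{PR}.

\begin{prop}\label{P:param}
There are coordinates $z$ at $x$, which are quotients of elements of $U$, such that:
\begin{enumerate}
\item[(a)] the map $z:X\dashrightarrow\C^k\subset\p^k$ is birational;
\item[(b)] for general $y\in X$, it induces an isomorphism from the curve
$C_y\in\Sigma$ through $y$ onto the line joining $0$ and $z(y)$;
\item[(c)] the map $\phi\circ z^{-1}$ is given by forms of degree $\dd$ which have
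no common zero on a general line through $0$.
\end{enumerate}
\end{prop}

\begin{proof}
Replace $u$ by $\zeta$, which does not change $\Sigma^\circ$, and define the
$s_\alpha$ by these new coordinates. On $C\in\Sigma^\circ$ we now have $u=tv$
exactly, with $t=u_1/v_1$. If $|\alpha|=|\beta|\leq\rho$, then
$v^\beta s_\alpha-v^\alpha s_\beta$ vanishes on $C$ by \eqref{E:zeros}. Therefore
$u^\beta s_\alpha=u^\alpha s_\beta$ on $X$. Taking $\alpha=de_1$ and $\beta=de_2$
shows that $u_1^d$ divides $s_{de_1}$. We obtain
\begin{equation}\label{E:normal}
s_\alpha=\eta_{|\alpha|}\,u^\alpha,\qquad
\text{where $\eta_0,\ldots,\eta_\rho$ are units of $\O_{X,x}$.}
\end{equation}
Hence the functions
$$z_j=\frac{s_{(\rho-1)e_1+e_j}}{s_{(\rho-1)e_1}}
=\frac{\eta_\rho}{\eta_{\rho-1}}\,u_j\qquad(1\leq j\leq k)$$
are coordinates at $x$, and they send $C\in\Sigma^\circ$ into the line through $0$
with direction $v$. The non-constant function $z_1|_C$ is a quotient of two
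sections of $\O_{\p^1}(\dd)$ having $\rho-1+\sum_{i\geq2}\mu_i=\dd-1$ common zeros.
It has degree one, so $z$ maps $C$ isomorphically onto this line. This proves (b).

Since $z$ is a local isomorphism at $x$, the line determines the germ of $C$ at
$x$, and hence $C$. So for general $y$ the point $z(y)$ determines first $C_y$ and
then $y$. This proves (a).

Write $\phi\circ z^{-1}$ with forms of the same degree and without common factor.
Their common zero locus has codimension at least two. It does not contain $0$,
because $z^{-1}$ is regular at $0$ and $\phi$ is regular at $x$. A general line
through $0$ therefore avoids it. By (b) and Lemma \ref{L:curves} such a line is
embedded as a curve of degree $\dd$, so the forms have degree $\dd$.
\end{proof}

\begin{coro}[Bompiani]
Every $\overline X(r+1,2,\dd)$ is projectively equivalent to the Veronese variety
$\nu_\dd(\p^{r+1})$.
\end{coro}

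\begin{proof}
Equality holds in \eqref{E:bound} for the hyperplane divisor. The
$\overline\pi(r,2,\dd)=\binom{k+\dd}{k}$ independent forms given by Proposition
\ref{P:param}(c) are then a basis of the forms of degree $\dd$ on $\p^k$.
\end{proof}

We can now prove \cite[Theorem 2.4]{PR}.

\begin{thm}\label{T:main}
Let $D$ be a Cartier divisor on a proper variety $X$ of dimension $r+1$. Assume
that $n\geq2$ general points of $X$ lie on a curve $C$ with
$(D\cdot C)=\dd\geq n-1$.
\begin{enumerate}
\item[(i)] One has $h^0(X,\O_X(D))\leq\overline\pi(r,n,\dd)$.
\item[(ii)] The bound is attained if and only if $\phi_{|D|}$ is birational onto an
$\overline X(r+1,n,\dd)$. The map $\phi_{|D|}$ is then defined along a general
deformation of $C$.
\item[(iii)] If the bound is attained, then $X$ is rational and a general
deformation of $C$ is smooth and rational. Exactly one $\dd$-curve passes through
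$n$ general points of $X$, and it is smooth and rational.
\end{enumerate}
In particular, every $\overline X(r+1,n,\dd)$ has the following properties.
\begin{enumerate}
\item[(1)] It is rational, and $n$ general points of it lie on exactly one curve of
degree $\dd$ contained in it, which is a rational normal curve.
\item[(2)] It is the birational image of $\p^{r+1}$ under a linear system of
hypersurfaces of degree $\dd$ and of dimension $\overline\pi(r,n,\dd)-1$. In other
words, it is a birational linear projection of $\nu_\dd(\p^{r+1})$.
\end{enumerate}
\end{thm}

\begin{proof}
A general $(n-1)$-tuple is admissible, so (i) is \eqref{E:bound}. Suppose that the
bound is attained. By Proposition \ref{P:param}, $X$ is rational and its function
field is generated by quotients of elements of $V$. Thus $\phi$ is birational onto
its image.

Lemma \ref{L:curves} applies to every $\dd$-curve containing an admissible tuple.
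This includes the $\dd$-curves through $n$ general points, and so the general
member of any irreducible $n$-covering family of $\dd$-curves, which is what is
meant by a general deformation of $C$. Their images are rational normal curves of
degree $\dd$, so the image of $X$ is an $\overline X(r+1,n,\dd)$. Uniqueness is the
last assertion of Lemma \ref{L:straight}.

Conversely, the image of $\phi$ spans a space of dimension $h^0(X,L)-1$. If it is
an $\overline X(r+1,n,\dd)$, the bound is therefore attained. This proves (ii) and
(iii).

Finally, let $D$ be the hyperplane divisor of an $\overline X(r+1,n,\dd)$. It has
at least $\overline\pi$ independent sections, so the bound is attained and $\phi$
is the given embedding. Now (1) follows from what precedes, and (2) from
Proposition \ref{P:param}.
\end{proof}

\section{Classification of smooth varieties 3-covered by twisted cubics}
\label{S:cubics}

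In this section $X=\overline X(r+1,3,3)\subset\p^{2k+1}$ and $V=H^0(\O_X(1))$. Here
$\rho=1$ and $\mu_1=\mu_2=2$. Let $W$ and $W'$ be two copies of $\C^k$, with
coordinates $z$ and $w$. The following description is known from
\cite[Section 5]{PR} and \cite{PR2}. We derive it from Proposition \ref{P:param}.

\begin{lemma}\label{L:charts}
There are quadratic maps $F:W\to W'$ and $G:W'\to W$, and non-zero cubic forms $N$
on $W$ and $M$ on $W'$, such that $X$ has the two birational parametrizations
\begin{equation}\label{E:charts}
\big(1:z:F(z):N(z)\big)=\big(M(w):G(w):w:1\big).
\end{equation}
The partial derivatives of $N$ are linear combinations of the components of $F$.
The translations of $W$, and those of $W'$, induce projective automorphisms of $X$.
\end{lemma}

\begin{proof}
Apply Proposition \ref{P:param} to a general pair $(x,x')$. It identifies $V$ with
a space of polynomials in $z$ of degree at most $3$, which we also view as cubic
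forms on $\p^k$. Since $z_j=s_{e_j}/s_0$, the space of sections vanishing doubly at
$x'$ is $U=g\cdot\langle1,z_1,\ldots,z_k\rangle$, with $\deg g\leq2$ and $g(0)=1$.
On a general line through $0$, the homogeneous quadric defined by $g$ has a double
root at the point corresponding to $x'$. Hence $g=(1+l)^2$ for a linear form $l$.

After the projective change of coordinates $z\mapsto z/(1+l(z))$ we have
$U=\langle1,z_1,\ldots,z_k\rangle$, and $x'$ corresponds to the point at infinity
of a general line through $0$. A section $P\in V$ then vanishes at $x'$ to order
$3-\deg P$ along a general curve $C_y$. By the bijectivity of \eqref{E:jet}, the
sections vanishing doubly at $x$ and vanishing at $x'$ have a basis
$F_1,\ldots,F_k$. These are quadratic forms, and
$$V=\langle1,z_1,\ldots,z_k,F_1,\ldots,F_k,N+q\rangle$$
for a cubic form $N\neq0$ and a quadratic form $q$.

The section $1\in U$ vanishes to order $3$ at $x'$ along a general $C_y$. The
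tangent directions of these curves at $x'$ are dense, by Proposition
\ref{P:param}(b) for the pair $(x',x)$. So this section has a triple point at $x'$.
As $x'$ is a general point of $X$, for general $a\in W$ some non-zero element of
$V$ has a triple point at $a$. It is a cubic form in $z-a$ whose leading part is a
multiple of $N$. Thus $N(z-a)\in V$ for general $a$, and by continuity for all $a$.
It follows that we may take $q=0$, that the partial derivatives of $N$ lie in
$\langle F_1,\ldots,F_k\rangle$, and that $V$ is stable under translations. Also,
up to a scalar, $N$ is the only section with a triple point at $x$.

Now exchange $x$ and $x'$. This exchanges the sections $N$ and $1$, characterized
by their triple points. It also exchanges the spaces $\langle F_j\rangle$ and
$\langle z_j\rangle$, which consist of the sections vanishing doubly at one of the
points and vanishing at the other. The same construction therefore gives the right
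hand side of \eqref{E:charts}, with $w=F(z)/N(z)$, and the invariance under the
translations of $W'$.
\end{proof}

Comparing the two sides of \eqref{E:charts}, we find
\begin{equation}\label{E:adjoint}
G(F(z))=N(z)z,\qquad F(G(w))=M(w)w,\qquad M(F(z))=N(z)^2.
\end{equation}
For $a,c\in W$ put $a\times c=F(a+c)-F(a)-F(c)\in W'$. We use the same symbol for
the symmetric bilinear map $W'\times W'\to W$ defined by $G$. By Lemma
\ref{L:charts} there is a linear map $\lambda:W'\to W^*$ such that
$$dN_z=\lambda(F(z)).$$
The trilinear form $\lambda(a\times b)(c)$ is the third derivative of $N$, so it is
symmetric. The next identities are familiar from cubic Jordan algebras, but
\eqref{E:adjoint} suffices to prove them.

\begin{lemma}\label{L:identities}
For all $a,c\in W$ one has
\begin{equation}\label{E:lin}
F(a)\times(a\times c)=N(a)\,c+dN_a(c)\,a.
\end{equation}
If $N(z)=0$ and $w=F(z)\neq0$, then for all $b\in W'$
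\begin{equation}\label{E:line}
F(w\times b)\in\C w\qquad\text{and}\qquad z\times(w\times b)\in\C w.
\end{equation}
\end{lemma}

\begin{proof}
Formula \eqref{E:lin} is the derivative of the first identity of
\eqref{E:adjoint}. Let $z$ and $w$ be as stated. Then $G(w)=0$, so
$G(w+tb)=t\,(w\times b+tG(b))$. By the second identity of \eqref{E:adjoint},
$F(w\times b+tG(b))$ is a multiple of $w+tb$ for $t\neq0$. Letting $t\to0$ gives
the first inclusion.

Differentiating the second identity of \eqref{E:adjoint} at $F(a)$ in the direction
$b$ gives
$$N(a)\;a\times(F(a)\times b)=N(a)^2\,b+dM_{F(a)}(b)\,F(a).$$
So the vectors $a\times(F(a)\times b)-N(a)b$ and $F(a)$ are linearly dependent when
$N(a)\neq0$, and by continuity for every $a$. Taking $a=z$ gives the second
inclusion.
\end{proof}

Smoothness will be used only through the following lemma. It reflects the
smoothness of the scheme $\{F=0\}\subset\p(W)$, which is obtained in
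\cite[Theorem 5.2]{PR} from the Hilbert scheme of lines.

\begin{lemma}\label{L:second}
Suppose that $X$ is smooth. Let $\xi,z\in W$ satisfy $\xi\neq0$, $F(\xi)=0$ and
$\xi\times z=0$. Then $F(z)=\xi\times c$ for some $c$ in the linear span of the set
$\{F=0\}$.
\end{lemma}

\begin{proof}
Let $\widehat X\subset\C\oplus W\oplus W'\oplus\C$ be the affine cone over $X$, and
put $\psi(a)=(1,a,F(a),N(a))$ and $p=(0,\xi,0,0)$. We have $F(z+t\xi)=F(z)$. We
also have $N(z+t\xi)=N(z)$, since the derivative in $t$ is
$\lambda(F(z))(\xi)=\frac12\lambda(\xi\times z)(z)=0$. Hence
$$p+t\,\psi(z)=t\,\psi(z+\xi/t)\in\widehat X\qquad(t\neq0).$$
Thus $p$ is a point of $\widehat X$, necessarily smooth, and
$\psi(z)\in T_p\widehat X$.

Let $\omega$ be a primitive cube root of unity and let
$\gamma=\operatorname{diag}(\omega^{-1},1,\omega,\omega^2)$. Since
$\gamma\psi(a)=\omega^{-1}\psi(\omega a)$, the map $\gamma$ preserves $\widehat X$.
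An automorphism of finite order is linear in a suitable chart at a smooth fixed
point. So the fixed locus $\widehat X\cap W$ is smooth at $p$, with tangent space
$(T_p\widehat X)^\gamma$. This space contains $(0,z,0,0)$, the average of $\psi(z)$
under $\gamma$. There is therefore a holomorphic arc $\xi+tz-t^2c+\cdots$ in
$\widehat X\cap W$.

Every point $(s,a,b,s')$ of $\widehat X$ satisfies $F(a)=sb$, so the arc lies in
$\{F=0\}$. In particular $c$ belongs to the span of this set. The coefficient of
$t^2$ in $F(\xi+tz-t^2c+\cdots)=0$ is $F(z)-\xi\times c$.
\end{proof}

Let $R=\{\xi\in W\mid\partial_\xi N\equiv0\}$ be the vertex of the cubic $N$.

\begin{prop}\label{P:cone}
If $X$ is smooth and $R\neq0$, then $X$ is one of the rational normal scrolls
$S_{1\ldots122}$ and $S_{1\ldots113}$.
\end{prop}

\begin{proof}
The values of $F$ span $W'$, and the forms $dN_z$ span the annihilator of $R$. So
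$R'=\ker\lambda$ has the same dimension as $R$. The symmetry of the third
derivative gives $a\times\xi\in R'$ for $a\in W$ and $\xi\in R$. Having chosen
bases, put
$$\Delta(a)=\det\big(R\to R',\ \xi\mapsto a\times\xi\big).$$
This is a form of degree $\dim R>0$. By \eqref{E:lin},
\begin{equation}\label{E:inverse}
F(a)\times(a\times\xi)=N(a)\,\xi\qquad(\xi\in R),
\end{equation}
so $\Delta(a)\neq0$ whenever $N(a)\neq0$.
\smallskip

{\it We first show that $dN$ vanishes on $\{\Delta=0\}$.} Suppose that
$\Delta(z)=0$ and $dN_z\neq0$. Then $N(z)=0$, the vector $w=F(z)$ is not in $R'$,
and $z\times\xi=0$ for some non-zero $\xi\in R$. Differentiating \eqref{E:lin} at
$a=z$ in the direction $\xi$ gives
$$w\times(\xi\times c)=dN_z(c)\,\xi\qquad\text{for all }c\in W.$$
Hence $\xi=w\times b$ for some $b$, and $F(\xi)\in\C w$ by \eqref{E:line}. But
$F(\xi)=\frac12\,\xi\times\xi$ lies in $R'$, so $F(\xi)=0$. Lemma \ref{L:second}
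now gives $w\in\xi\times W\subset R'$, a contradiction.

Every irreducible factor of $\Delta$ is thus a repeated factor of the cubic $N$. In
suitable linear coordinates,
$$N=z_1^2z_2\ \text{ or }\ N=z_1^3,\qquad\text{and}\qquad
\{\Delta=0\}=H:=\{z_1=0\}.$$
In both cases $R\subset H$. Also $\{F=0\}\subset\{dN=0\}=H$.
\smallskip

{\it We next show that $F$ vanishes on $H$.} Suppose that $z\in H$ and
$w=F(z)\neq0$. Then $w\in R'$, because $dN_z=0$. Choose $e\in W$ with $N(e)=1$. As
$\Delta(e)\neq0$, we have $w=e\times\xi$ for some non-zero $\xi\in R$. For $h\in H$
we have $\Delta(e-h)\neq0$, hence $h\times\xi\neq w$. This means that
\begin{equation}\label{E:transverse}
(\xi\times H)\cap\C w=0.
\end{equation}
On the other hand $\xi=w\times F(e)$ by \eqref{E:inverse}, so $\xi\times\xi$ and
$\xi\times z$ lie in $\C w$ by \eqref{E:line}. Since $\xi,z\in H$, both vanish by
\eqref{E:transverse}. Lemma \ref{L:second} now gives $w\in\xi\times H$, which
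contradicts \eqref{E:transverse}.
\smallskip

So $z_1$ divides the $k$ independent quadrics $F_j$, and $V$ has the basis
$$1,\ z_1,\ldots,z_k,\quad z_1^2,\ z_1z_2,\ldots,z_1z_k,\quad N.$$
These monomials parametrize $S_{1\ldots122}$ if $N=z_1^2z_2$, and $S_{1\ldots113}$
if $N=z_1^3$.
\end{proof}

We shall use Cartan's classification in the following form, see \cite{RRS} and
\cite{LM}. Let $P$ be a parabolic subgroup of a connected semisimple group
$\Gamma$. If the unipotent radical of $P$ is abelian, then $\Gamma/P$ is a product
of varieties $Y$ from the table below. The Picard group of each $Y$ is generated by
a very ample line bundle $A$.
$$
\renewcommand{\arraystretch}{1.3}
\begin{array}{|l|c|c|}
\hline
Y&\dim Y&h^0(Y,A)\\
\hline
G_a(\C^{a+b}),\ 1\leq a\leq b& ab&\binom{a+b}{a}\\
Q^d,\ d\geq3& d& d+2\\
LG_a(\C^{2a}),\ a\geq3& a(a+1)/2&\binom{2a}{a}-\binom{2a}{a-2}\\
OG_a(\C^{2a}),\ a\geq5& a(a-1)/2&2^{a-1}\\
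E_6/P_1&16&27\\
E_7/P_7&27&56\\
\hline
\end{array}
$$

The following statement is \cite[Theorem 5.7]{PR}.

\begin{thm}\label{T:smooth}
A smooth $X=\overline X(r+1,3,3)\subset\p^{2r+3}$ is projectively equivalent to one
of the following varieties:
\begin{enumerate}
\item[(i)] a scroll $S_{1\ldots122}$ or $S_{1\ldots113}$;
\item[(ii)] the Segre product of $\p^1$ and a smooth quadric $Q^r\subset\p^{r+1}$;
\item[(iii)] $LG_3(\C^6)\subset\p^{13}$, $G_3(\C^6)\subset\p^{19}$,
$OG_6(\C^{12})\subset\p^{31}$ or $E_7/P_7\subset\p^{55}$, with $r=5,8,14,26$
respectively.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition \ref{P:cone} we may assume that $R=0$. The first derivatives of $N$
then span $\langle F_1,\ldots,F_k\rangle$, and the second derivatives span $W^*$.
So the derivatives of $N$ of all orders span $V$, and hence so do its translates.
Every point of $X$ can thus be moved by a translation of $W$ into the open set
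where the last coordinate is non-zero. By \eqref{E:charts} this open set is the
graph $\{(M(w):G(w):w:1)\}$, on which the translations of $W'$ act transitively.

Therefore $X=\Gamma/P$, where $\Gamma$ is the identity component of the group of
projective automorphisms of $X$ and $P$ is the stabilizer of $x=(1:0:0:0)$. The
radical of $\Gamma$ has a fixed point by Borel's theorem. Being normal, it fixes
all of $X$, so $\Gamma$ is semisimple. The homotheties $z\mapsto tz$ lie in a
maximal torus of $P$ and act on $T_xX$ with a single non-zero weight. They act with
this same weight on the Lie algebra of the opposite unipotent radical, which is
consequently abelian. So the unipotent radical of $P$ is abelian, and $X$ is a
product of varieties from the table. Recall that $h^0(\O_X(1))=2k+2$.
\smallskip

If there are several factors, then $X$ is a Segre product $X_1\times X_2$ of
linearly normal varieties of positive dimension. The cubic through three general
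points has positive degree on each factor, say $1$ on $X_1$ and $2$ on $X_2$. Three
general points of $X_1$ are then collinear, so $X_1$ is a line. Hence
$h^0(\O_{X_2}(1))=k+1$, and $X_2$ is a smooth non-degenerate hypersurface of
$\p^k$. Its section by the plane through three general points is irreducible and
contains a conic. Thus $X_2$ is a quadric, and we are in case (ii).

If there is one factor, then $\O_X(1)$ is $A$ or $A^{\otimes3}$, because $X$
contains a curve of degree $3$. The second case is excluded by
$h^0(A^{\otimes3})\geq\binom{k+3}{3}>2k+2$. It remains to solve
$h^0(Y,A)=2\dim Y+2$ in the table.

For Grassmannians, $a=1$ is impossible and $a=2$ leads to $b^2-5b-2=0$, which has
no integer root. For $a\geq3$ we have
$$\binom{a+b}{a}\geq1+ab+\binom a2\binom b2+\binom a3\binom b3\geq2ab+2,$$
with equality throughout only for $a=b=3$. For $LG_a$ and $OG_a$ the equation holds
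at $a=3$ and $a=6$ respectively. It holds nowhere else, since raising $a$ by one at
least doubles its left side and less than doubles its right side. Among the
remaining varieties only $E_7/P_7$ satisfies it. This gives case (iii).
\end{proof}

\begin{rem}
The proof of homogeneity did not use smoothness. So for an $\overline X(r+1,3,3)$
other than the two scrolls, smoothness, homogeneity and the condition $R=0$ are
equivalent. This corresponds to the equivalence, established in \cite{PR2}, between
smoothness of the variety and semi-simplicity of the associated Jordan algebra.
\end{rem}

\end{document}
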